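# Complex structures on principal bundles that admit no complexification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poddar and Thakur proved that a principal bundle $P$ over a complex manifold, with even-dimensional compact structure group $K$, has a complex total space if $P$ admits a complexification. We replace this sufficient condition by a necessary and sufficient one for complex structures with holomorphic projection and left-invariant fibres. Over a projective $n$-fold, and for $\operatorname{rank}K\ge 4n-2$, the condition is just that $P/Z(K)$ admit a complexification. In particular, *every* principal torus bundle of even rank at least $4n-2$ over a projective $n$-fold is a complex manifold, whatever its Chern classes. For $n=2,3$ the exact threshold is rank $6$. As an application we obtain a 12-dimensional nilmanifold that admits a complex structure but no invariant one.

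## 1. Introduction

Throughout, $M$ is a connected complex manifold, $K$ is a compact connected Lie group of even dimension with centre $Z$, and $\pi:P\to M$ is a smooth principal $K$-bundle. For disconnected $K$, our results apply to the principal $K^0$-bundle $P\to P/K^0$, whose base is a finite cover of $M$.

The bundle $P$ *admits a complexification* if $P\times_KK_{\mathbb C}$ has the structure of a holomorphic principal bundle. Equivalently, $P$ has a connection with curvature of type $(1,1)$. One direction is the Chern connection [Si], and the other follows from the Newlander–Nirenberg theorem.

### 1.1. Previous results

Samelson [Sa] and Wang [W] constructed left-invariant complex structures on $K$, and Pittie [Pi] classified them. The most general existence theorem for principal bundles that I know is the following.

**Theorem** (Poddar–Thakur [PT, Theorem 3.3]). *Give $K$ a left-invariant complex structure. If $P$ admits a complexification, then $P$ has a complex structure making $\pi$ a holomorphic fibre bundle with fibre $K$. If $K$ is abelian, it is a holomorphic principal bundle.*

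Later constructions, such as [CHP, GTY], also start from holomorphic bundles.

For torus fibres more is known. Once a complex torus, or a holomorphic family of complex tori, is *given*, the exponential sequence determines which Chern classes its torsors can have. See Blanchard [Bl] and Höfer [Hö] for a fixed torus, and [Ca, §7] and [CHL, §3.1] for families. Families of varying tori with trivial monodromy over compact bases go back to Blanchard, Calabi and Sommese; see [Ca, WYZ]. These results do not say whether a suitable family exists for a prescribed smooth bundle.

### 1.2. New results

Call an integrable complex structure on $P$ **adapted** if $\pi$ is holomorphic and each orbit map $k\mapsto pk$ pulls the complex structure of the fibre back to a left-invariant structure on $K$. This left-invariant structure depends only on $\pi(p)$. The structures of [PT] are adapted.

Put $r(3)=6$, and $r(n)=4n-2$ for all other $n\ge2$. Thus $r(2)=r(3)=6$.

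**Theorem A.** *Let $M$ be projective of dimension $n\ge2$, and let $\operatorname{rank}K\ge r(n)$. Then $P$ has an adapted complex structure if and only if the principal $K/Z$-bundle $P/Z$ admits a complexification.*

*In particular, every smooth principal torus bundle over $M$ of even rank at least $r(n)$ has an adapted complex structure.*

A torus bundle that admits a complexification has Chern classes of type $(1,1)$. Theorem A removes this restriction entirely, with a rank bound depending only on $\dim M$.

Proposition 4.1 shows that the bound is optimal for $n=2,3$, that it must grow at least linearly in $n$, and that "projective" cannot be replaced by "Kähler". It also shows that the fibres must be allowed to vary. I do not determine the optimal bound for $n\ge4$.

Theorem A rests on a criterion valid for every $M$ and $K$, for which we need some notation. Fix a maximal torus $T\subset K$, of dimension $2m$. Write
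$$\mathfrak k=\mathfrak z\oplus\mathfrak k',\qquad \mathfrak k_{\mathbb C}=\mathfrak u\oplus\mathfrak t_{\mathbb C}\oplus\bar{\mathfrak u},$$
where $\mathfrak k'=[\mathfrak k,\mathfrak k]$ and $\mathfrak u$ is the sum of the positive root spaces. Let
$$\mathcal D=\{S\in \operatorname{Gr}(m,\mathfrak t_{\mathbb C}): S\cap\bar S=0\}.$$
This is the open set of $m$-planes containing no nonzero real vector.

By [Pi] (see also [PT, §2]), the $(0,1)$-spaces of the left-invariant complex structures on $K$ are exactly the subalgebras
$$\operatorname{Ad}_g\mathfrak l_S,\qquad \mathfrak l_S=S\oplus\mathfrak u,\qquad g\in K,\ S\in\mathcal D.$$
Roots are imaginary on $\mathfrak t$, so no root vanishes on $S$, and $[\mathfrak l_S,\mathfrak l_S]=\mathfrak u$. The stabiliser of $\mathfrak u$ in $K$ is $T$. Hence $(gT,S)$ is determined by the subalgebra and depends smoothly on it. An adapted structure therefore has a **type**, which is a smooth map
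$$(\beta,\tau):M\to K/T\times\mathcal D.$$

A holomorphic map $\tau:M\to\mathcal D$ gives an exact sequence of holomorphic vector bundles
$$0\to\mathcal S_\tau\to\mathfrak t_{\mathbb C}\otimes\mathcal O_M\xrightarrow{\ q_\tau\ }\mathcal V_\tau\to0,\qquad (\mathcal S_\tau)_x=\tau(x).$$
Let $c(P)\in H^2(M,\mathfrak z)$ be the de Rham class of the $\mathfrak z$-component of the curvature of a connection on $P$. Let $\chi\in H^2(K/T,\mathfrak t)$ be the curvature class of $K\to K/T$. For a de Rham class $e$, write $e^{0,2}$ for the Dolbeault class of the $(0,2)$-part of a closed representative.

**Theorem B.** *Let $M$ be any complex manifold and $(\beta,\tau):M\to K/T\times\mathcal D$ a smooth map. Then $P$ has an adapted complex structure of type $(\beta,\tau)$ if and only if*

- (a) *$P/Z$ admits a complexification;*
- (b) *$\tau$ is holomorphic;*
- (c) *$q_\tau\big((c(P)-\beta^*\chi)^{0,2}\big)=0$ in $H^2(M,\mathcal V_\tau)$.*

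*If $\tau$ is constant, then $\pi$ is a holomorphic fibre bundle, and it is principal if $K=T$.*

If $P$ admits a complexification, then (a) holds and $c(P)^{0,2}=0$. Taking $(\beta,\tau)$ constant recovers the theorem of Poddar and Thakur. For $K=T$, Theorem B is a form of the classical exponential-sequence criterion.

The main new step is that (c) can always be solved for $\tau$ when the rank is large.

**Theorem C.** *Let $M$ be projective of dimension $n\ge2$, and let $\dim\mathfrak t=2m\ge r(n)$. For every $\kappa\in H^2(M,\mathcal O)\otimes\mathfrak t_{\mathbb C}$ there is a holomorphic map $\tau:M\to\mathcal D$ with $q_\tau(\kappa)=0$.*

Applications to frame bundles and nilmanifolds are given in Section 5.

## 2. Proof of Theorem B

Let $K_S$ denote $K$ with the left-invariant complex structure whose $(0,1)$-space is $\mathfrak l_S$. The group $H=K\times T$ acts on every $K_S$ by biholomorphisms, via $(u,t)\cdot k=ukt^{-1}$.

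For $\zeta=(a,b)\in\mathfrak h_{\mathbb C}$, let $\zeta^\#$ be the complex vector field it generates. In the left trivialisation of $TK$,
$$\zeta^\#(k)=\operatorname{Ad}_k^{-1}a-b.$$

**Lemma 2.1.** *The map $\zeta\mapsto(\zeta^\#)^{1,0}$ sends $\mathfrak h_{\mathbb C}$ onto the space of holomorphic vector fields on $K_S$. Its kernel is*
$$\mathfrak N_S=\{(a,b)\in\mathfrak z_{\mathbb C}\oplus\mathfrak t_{\mathbb C}: a-b\in S\}.$$

*Proof.* Suppose $\operatorname{Ad}_k^{-1}a-b\in\mathfrak l_S$ for all $k$. The differences $\operatorname{Ad}_ka-\operatorname{Ad}_{k'}a$ span an ideal of the semisimple algebra $\mathfrak k'_{\mathbb C}$. This ideal lies in the solvable algebra $\mathfrak l_S$, so it is zero. Thus $a$ is central, and the formula for the kernel follows.

The map $K_S\to K/T$ is a holomorphic principal bundle whose group is a compact complex torus. Since its fibres are compact and connected, every holomorphic vector field on $K_S$ projects to $K/T$. By Bott's theorem [Bo], every holomorphic vector field on the full flag manifold $K/T$ comes from $\mathfrak k'_{\mathbb C}$. After subtracting a field generated by $\mathfrak k'_{\mathbb C}$, we may assume our field is vertical. It is then a holomorphic map $K_S\to\mathfrak t_{\mathbb C}/S$, hence constant. ∎

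### Step 1. An associated bundle

Let $Q=\{(x,g)\in M\times K:gT=\beta(x)\}$. This is a principal $T$-bundle with curvature class $\beta^*\chi$. Then $R=P\times_MQ$ is a principal $H$-bundle, and
$$R\times_HK\to P,\qquad [(p,g),k]\mapsto pkg^{-1},$$
is a diffeomorphism over $M$.

The map $k\mapsto pkg^{-1}$ carries the left-invariant field $\xi$ to the fundamental field of $\operatorname{Ad}_g\xi$. So having type $(\beta,\tau)$ means that, in the trivialisations $U\times K$ given by local sections of $R$, the fibre over $x$ is $K_{\tau(x)}$. We work in these trivialisations.

Below, $v,w$ denote $(0,1)$-fields on $U$. The letter $\xi$ denotes a smooth map $U\to\mathfrak k_{\mathbb C}$ with $\xi(x)\in\mathfrak l_{\tau(x)}$, regarded as a vertical field that is left-invariant on each fibre. We write $v\xi$ for its derivative along $v$. The map $\tau$ is holomorphic exactly when $v\xi\in\mathfrak l_\tau$ for all $v$ and $\xi$.

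### Step 2. Structures defined by connections

A connection $\theta=(A,B)$ on $R$ consists of a connection $A$ on $P$ and a connection $B$ on $Q$. The horizontal lift of $v$ to $U\times K$ is $v^h=v-\theta(v)^\#$.

Let $J_\theta$ be the almost complex structure on $P$ whose $(0,1)$-bundle is spanned by the fields $v^h$ and $\xi$. The fields $\xi$ are closed under brackets, and
$$[v^h,\xi]=v\xi+[B(v),\xi],\qquad [v^h,w^h]=[v,w]^h-F_\theta(v,w)^\#.$$
Here $[B(v),\xi]\in\mathfrak u$. By Lemma 2.1, $J_\theta$ is integrable if and only if $\tau$ is holomorphic and $F_\theta^{0,2}$ takes values in $\mathfrak N_\tau$.

Write $F_A=F_A'+F_A^{\mathfrak z}$ according to $\mathfrak k=\mathfrak k'\oplus\mathfrak z$. The curvature condition becomes
$$(F_A')^{0,2}=0,\qquad q_\tau\big((F_A^{\mathfrak z}-F_B)^{0,2}\big)=0. \tag{1}$$

### Step 3. Sufficiency

The $\mathfrak k'$-component of $A$ is the same thing as a connection on $P/Z$, and it can be chosen independently of the $\mathfrak z$-component. By (a), we can choose $A$ satisfying the first equation in (1).

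Take any $B$. By (c),
$$q_\tau\big((F_A^{\mathfrak z}-F_B)^{0,2}\big)=\bar\partial\alpha$$
for some $\alpha\in\Omega^{0,1}(M,\mathcal V_\tau)$. Lift $\alpha$ to a smooth form $\eta\in\Omega^{0,1}(M,\mathfrak t_{\mathbb C})$, and replace $B$ by $B+\eta+\bar\eta$. Both equations in (1) now hold. By (b), $J_\theta$ is integrable.

### Step 4. Necessity

Let $J$ be adapted of type $(\beta,\tau)$. Lift $v$ to a $(0,1)$-field $v+Y$, where the vertical field $Y$ is written in the left trivialisation as a map $U\times K\to\mathfrak k_{\mathbb C}$. Integrability gives
$$[v+Y,\xi]=v\xi+[Y,\xi]_{\mathfrak k}-\xi\cdot Y\ \in\ \mathfrak l_\tau. \tag{2}$$
Here $[\,,]_{\mathfrak k}$ is the pointwise Lie algebra bracket and $\xi\cdot Y$ is the derivative of $Y$ along $\xi$.

Take $\xi(x)\in\tau(x)$, and average (2) over $K$ with Haar measure. The last term has mean zero. Hence
$$v\xi+[Y_0,\xi]_{\mathfrak k}\in\mathfrak l_\tau,$$
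where $Y_0$ is the mean of $Y$. The first summand lies in $\mathfrak t_{\mathbb C}$ and the second in $\mathfrak u\oplus\bar{\mathfrak u}$. Therefore $v\xi\in\tau(x)$, which proves (b).

Now (2) says that, on each fibre, the vector field bracket with $Y$ preserves the $(0,1)$-bundle. Equivalently, $Y^{1,0}$ is holomorphic on each fibre.

Fix a connection $\theta_0$ on $R$, with horizontal lift $v^{h_0}$. By Lemma 2.1,
$$v+Y\equiv v^{h_0}+\zeta(v)^\#\pmod{\mathfrak l_\tau},$$
with $\zeta(v)$ unique modulo $\mathfrak N_\tau$. The spaces $\mathfrak N_{\tau(x)}$ are central in $\mathfrak h_{\mathbb C}$ and have constant dimension, so they form a smooth subbundle of $\operatorname{ad}(R)_{\mathbb C}$. Thus $\zeta$ is a globally defined smooth $(0,1)$-form with values in $\operatorname{ad}(R)_{\mathbb C}/\mathfrak N_\tau$.

Lift $\zeta$ to $\operatorname{ad}(R)_{\mathbb C}$ and put $\theta=\theta_0-\zeta-\bar\zeta$. Then $J=J_\theta$, so (1) holds. Its two equations give (a) and (c).

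Finally, suppose $\tau$ is constant. All fibres are then biholomorphic, so $\pi$ is holomorphically locally trivial by the Fischer–Grauert theorem [FG]. If also $K=T$, then $J_\theta$ is $T$-invariant and the orbit maps are holomorphic, so the bundle is a holomorphic principal bundle. ∎

## 3. Proof of Theorem C

All cohomology in this section is taken on $M$. By Serre vanishing, choose a very ample line bundle $L$ with
$$H^i(L^j)=0\qquad(i,j\ge1). \tag{3}$$
Choose sections $z_0,\dots,z_n$ of $L$ with no common zero.

### 3.1. A bundle with a universal degree-two class

**Lemma 3.1.** *There are a holomorphic vector bundle $E$ of rank $n-1$ and a class $\gamma\in H^2(E^*)$ with the following properties.*

1. *For $\mathcal G=\mathcal O$ and for $\mathcal G=E$, the map*
$$\operatorname{Hom}(E^*,\mathcal G)\to H^2(\mathcal G),\qquad\psi\mapsto\psi(\gamma),$$
*is surjective.*
2. *For every $m\ge2n-1$ there is a surjective bundle map $s_0:\mathcal O^m\to E$ whose transpose $s_0^\vee:E^*\to\mathcal O^m$ satisfies $s_0^\vee(\gamma)=0$.*

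The bundle $E$ below is a twisted pull-back of Tango's bundle on $\mathbb P^n$ [Ta]. We verify directly everything we need about it.

*Proof.* Let $\Pi_d$ be the space of polynomials in $t$ of degree at most $d$. Put
$$z=\sum_i z_it^i\in H^0(\Pi_n\otimes L).$$
The Wronskian $f\mapsto zf'-z'f$, with derivatives taken in $t$, defines a bundle map
$$\Pi_n\otimes L\to\Pi_{2n-2}\otimes L^2,$$
because the terms of degree $2n-1$ cancel. Its kernel at $x$ is the line spanned by $z(x)$, since the Wronskian vanishes exactly when $f/z(x)$ is constant. So it has constant rank $n$, and its cokernel $E$ is a vector bundle of rank $n-1$.

Let $C$ be the image of the Wronskian map. We have exact sequences of vector bundles
$$0\to\mathcal O\xrightarrow{z}\Pi_n\otimes L\to C\to0,\qquad 0\to C\to\Pi_{2n-2}\otimes L^2\to E\to0. \tag{4}$$

Tensor (4) with a vector bundle $\mathcal G$ and compose the two connecting maps. This gives
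$$\delta_{\mathcal G}:\operatorname{Hom}(E^*,\mathcal G)=H^0(E\otimes\mathcal G)\to H^1(C\otimes\mathcal G)\to H^2(\mathcal G),$$
naturally in $\mathcal G$. Set $\gamma=\delta_{E^*}(\mathrm{id})$. By naturality, $\delta_{\mathcal G}(\psi)=\psi(\gamma)$.

Both connecting maps are surjective provided that
$$H^1(\mathcal G\otimes L^2)=0,\qquad H^2(\mathcal G\otimes L)=0.$$
For $\mathcal G=\mathcal O$ this follows from (3). For $\mathcal G=E$, twist (4) by $L^j$ with $j\ge1$. By (3), the first sequence gives $H^i(C\otimes L^j)=0$ for $i\ge1$. The second then gives $H^i(E\otimes L^j)=0$ for $i\ge1$. This proves the first assertion.

The sections of $E$ that come from $H^0(\Pi_{2n-2}\otimes L^2)$ generate $E$ and lie in $\ker\delta_{\mathcal O}$. Among $m$-tuples in $\ker\delta_{\mathcal O}$, those that fail to span a given fibre $E_x$ therefore have codimension
$$m-(n-1)+1\ge n+1.$$
Since $\dim M=n$, a general $m$-tuple spans every fibre. It defines the required $s_0$. ∎

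### 3.2. The case $m\ge2n-1$

Identify $\mathfrak t_{\mathbb C}$ with $\mathbb C^m\oplus\mathbb C^m$ so that
$$\mathfrak t=\{(u,\bar u):u\in\mathbb C^m\}.$$
Write $\kappa=(a,b)$ with $a,b\in H^2(\mathcal O^m)$. Take $E,\gamma,s_0$ from Lemma 3.1.

By the first assertion of the lemma, we can choose $s_1:\mathcal O^m\to E$, and then $\phi_0,\phi_1:E^*\to E$, such that
$$s_1^\vee(\gamma)=b,\qquad \phi_0(\gamma)=s_0(a),\qquad\phi_1(\gamma)=s_1(a).$$
For $\varepsilon\in\mathbb C$ put
$$s_\varepsilon=s_0+\varepsilon s_1,\qquad\psi_\varepsilon=\varepsilon\phi_0+\varepsilon^2\phi_1.$$
Then
$$s_\varepsilon^\vee(\gamma)=\varepsilon b,\qquad\psi_\varepsilon(\gamma)=\varepsilon\,s_\varepsilon(a). \tag{5}$$

Since $M$ is compact, $s_\varepsilon$ is surjective for small $\varepsilon$. For such $\varepsilon$, define a vector bundle $\mathcal K_\varepsilon$ of rank $m$ by
$$0\to\mathcal K_\varepsilon\to\mathcal O^m\oplus E^*\xrightarrow{\ (u,\xi)\,\mapsto\, s_\varepsilon u-\psi_\varepsilon\xi\ }E\to0. \tag{6}$$
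The transpose $s_\varepsilon^\vee$ is injective on every fibre. Hence
$$\iota_\varepsilon(u,\xi)=(u,s_\varepsilon^\vee\xi)$$
embeds $\mathcal K_\varepsilon$ as a subbundle of $\mathcal O^m\oplus\mathcal O^m=\mathfrak t_{\mathbb C}\otimes\mathcal O$. We obtain holomorphic maps
$$\tau_\varepsilon:M\to\operatorname{Gr}(m,\mathfrak t_{\mathbb C}),$$
depending holomorphically on $\varepsilon$ in a disc about $0$.

*For small $\varepsilon$, the map $\tau_\varepsilon$ takes values in $\mathcal D$.* At $\varepsilon=0$ the subbundle is $\ker s_0\oplus\operatorname{im}s_0^\vee$. If a real vector $(u,\bar u)$ lies in one of its fibres, then $s_0u=0$ and $\bar u=s_0^\vee\xi$ for some $\xi$. Using the bilinear duality pairings,
$$|u|^2=\langle u,s_0^\vee\xi\rangle=\langle s_0u,\xi\rangle=0.$$
Thus $\tau_0(M)\subset\mathcal D$. As $\mathcal D$ is open and $M$ is compact, the same holds for all small $\varepsilon$.

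*For small $\varepsilon\ne0$, we have $q_{\tau_\varepsilon}(\kappa)=0$.* By (5), the class
$$(a,\varepsilon^{-1}\gamma)\in H^2(\mathcal O^m\oplus E^*)$$
maps to zero in $H^2(E)$. By (6), it lifts to a class in $H^2(\mathcal K_\varepsilon)$. By (5) again, $\iota_\varepsilon$ sends this lift to $(a,b)=\kappa$. So $\kappa$ comes from $H^2(\mathcal S_{\tau_\varepsilon})$, as required.

This proves Theorem C except when $n=3$ and $m\in\{3,4\}$.

### 3.3. The two remaining cases

Let $n=3$. A $2m$-dimensional complex space with a nondegenerate quadratic form can be identified with $\mathfrak t_{\mathbb C}$ so that the form is positive definite on $\mathfrak t$. Every isotropic holomorphic subbundle of rank $m$ then defines a holomorphic map to $\mathcal D$. This is the usual twistor description of orthogonal complex structures.

**The case $m=3$.** Give $V=\Lambda^2\mathbb C^4$ the symmetric form defined by the wedge product. The Koszul complex of $(z_0,\dots,z_3)$ is exact:
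$$0\to L^{-2}\to\mathbb C^4\otimes L^{-1}\to V\otimes\mathcal O\to\Lambda^3\mathbb C^4\otimes L\to L^2\to0.$$
The image $\mathcal I\subset V\otimes\mathcal O$ of $\mathbb C^4\otimes L^{-1}$ is an isotropic subbundle of rank $3$. The quotient $\mathcal F=(V\otimes\mathcal O)/\mathcal I$ fits into
$$0\to\mathcal F\to L^{\oplus4}\to L^2\to0.$$
By (3), $H^2(\mathcal F)=0$. Take $\mathcal S_\tau=\mathcal I$.

**The case $m=4$.** Choose orthonormal vectors $e,f\in V$, and let $W=\langle e,f\rangle^\perp$. Let $\mathcal A$ and $\mathcal B$ be the orthogonal projections to $W$ of $\mathcal I\cap e^\perp$ and $\mathcal I\cap f^\perp$, respectively.

Each fibre $\mathcal I_x=\mathcal I_x^\perp$ contains neither $e$ nor $f$. Hence both intersections have rank $2$ and project injectively. So $\mathcal A$ and $\mathcal B$ are rank-two subbundles of $W\otimes\mathcal O$.

If $w,w'\in W$ and both $w+\lambda f$ and $w'+\mu e$ lie in $\mathcal I_x$, then $\langle w,w'\rangle=0$. Therefore
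$$\mathcal A\oplus\mathcal B\subset(W\oplus W)\otimes\mathcal O$$
is isotropic for the nondegenerate quadratic form $(w,w')\mapsto\langle w,w'\rangle$. Take it as $\mathcal S_\tau$.

The composite $W\otimes\mathcal O\to\mathcal F\to\mathcal F/\mathcal Of$ has kernel $\mathcal A$ on every fibre, and it is surjective by comparison of ranks. Thus the quotient map $W\otimes\mathcal O\to(W\otimes\mathcal O)/\mathcal A$ factors through $\mathcal F$, and so induces zero on $H^2$. The same argument applies to $\mathcal B$. Hence $q_\tau$ induces zero on $H^2$. ∎

## 4. Proof of Theorem A, and sharpness

*Proof of Theorem A.* Necessity is condition (a) of Theorem B. Conversely, assume (a). Apply Theorem C to $\kappa=c(P)^{0,2}$, and take $\beta$ constant. The resulting pair $(\beta,\tau)$ satisfies (b) and (c), so Theorem B gives an adapted structure. If $K$ is a torus, then $K/Z$ is trivial and (a) is automatic. ∎

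For $e\in H^2(M,\mathbb Z)$, let $P_{e,m}$ be the product of $T^{2m-1}$ with the circle bundle of Euler class $e$. It is a principal $T^{2m}$-bundle. A complex torus of dimension at least two always has integral classes $e$ with $e^{0,2}\ne0$.

**Proposition 4.1.** *Suppose $e^{0,2}\ne0$. No adapted structure makes $P_{e,m}\to M$ a holomorphic fibre bundle. Moreover, $P_{e,m}$ has no adapted structure at all in either of the following cases:*

1. *$M$ is a very general principally polarised abelian variety of dimension $n\ge2$, and $2m\le n+2$;*
2. *$M$ is a complex torus with no nonconstant meromorphic functions, and $m$ is arbitrary.*

*Proof.* We have $c(P_{e,m})=e\otimes v$ with $0\ne v\in\mathfrak t$. No $S\in\mathcal D$ contains $v$, so condition (c) fails for every constant $\tau$.

A local holomorphic trivialisation identifies nearby fibres compatibly with their first homology, and so forces $\tau$ to be locally constant. This proves the first assertion. For the rest, it suffices to show that every holomorphic $\tau:M\to\mathcal D$ is constant. In case 2 this holds because the Grassmannian is projective.

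In case 1, Mattuck's theorem [Ma] says that every rational Hodge class of degree $2j$ is a multiple of $h^j$, where $h$ is the polarisation. The real bundle underlying $\mathcal V_\tau$ is the trivial bundle $M\times\mathfrak t$. Consequently $c_m(\mathcal V_\tau)=0$, and $\mathcal V_\tau\oplus\overline{\mathcal V_\tau}$ is smoothly trivial.

The total Chern class of $\mathcal V_\tau$ is therefore $p(h)$, for a polynomial $p$ of degree at most $m-1$, and
$$p(h)p(-h)=1.$$
Since $2m-2\le n$ and $h^n\ne0$, this is an identity of polynomials. Hence $p=1$, and $c_1(\mathcal V_\tau)=0$. But $\det\mathcal V_\tau$ is the pull-back of the ample Plücker bundle. So $\tau$ contracts every curve in $M$ and is constant. ∎

For $n=2,3$, case 1 excludes ranks $2$ and $4$. The threshold $6$ in Theorem A is thus exact. In general the optimal threshold lies between $n+3$ and $4n-2$.

## 5. Applications

### 5.1. Non-abelian groups

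The next statement strengthens the frame bundle corollary of [PT] over projective bases.

**Corollary 5.1.** *Let $M$ be projective of dimension $n\ge2$. Let $\mathcal E$ be a holomorphic vector bundle of even rank at least $r(n)$, and let $\lambda$ be any smooth complex line bundle. Then the unitary frame bundle of $\mathcal E\otimes\lambda$ has an adapted complex structure. If $c_1(\lambda)^{0,2}\ne0$, this frame bundle admits no complexification.*

*Proof.* The quotient of the frame bundle by the centre is the projective unitary frame bundle of $\mathcal E$, so Theorem A applies. For the last claim, $c_1(\mathcal E\otimes\lambda)^{0,2}=\operatorname{rank}(\mathcal E)\,c_1(\lambda)^{0,2}$. ∎

The map $\beta$ in Theorem B gives further examples, and these are locally trivial as in [PT].

**Corollary 5.2.** *Let $M$ be any two-dimensional complex torus, and let $K$ be non-abelian, of any rank. Then $P$ has an adapted structure making $\pi$ a holomorphic fibre bundle if and only if $P/Z$ admits a complexification.*

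*Proof.* By Theorem B, it suffices to solve (c) with constant $\tau$. Identify $H^2(M,\mathcal O)$ with $\mathbb C$, and put $w=c(P)^{0,2}\in\mathfrak z_{\mathbb C}$.

A vector of $\mathfrak t_{\mathbb C}$ lies in some $S\in\mathcal D$ unless it is nonzero and proportional to a real vector. So constant $\beta$ works unless $w=\mu y$, with $\mu\in\mathbb C^*$ and $0\ne y\in\mathfrak z$.

In that case, take a root sphere $j:S^2\to K/T$. Then $j^*\chi=o\otimes v$, where $o$ generates $H^2(S^2,\mathbb Z)$ and $0\ne v\in\mathfrak t\cap\mathfrak k'$. Consider the maps $f:M\to T^2\to S^2$ given by a real coordinate projection followed by a smooth map of degree one. The classes $f^*o$ span $H^2(M,\mathbb R)$, which surjects onto $H^2(M,\mathcal O)$. So some such $f$ has $\nu=(f^*o)^{0,2}\notin\mathbb R\mu$.

For $\beta=j\circ f$ we get
$$(c(P)-\beta^*\chi)^{0,2}=\mu y-\nu v.$$
As $y$ and $v$ are linearly independent, this vector is not proportional to a real vector. It therefore lies in some $S\in\mathcal D$. ∎

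### 5.2. Nilmanifolds

**Corollary 5.3.** *If $N$ is a compact two-step nilmanifold, then $N\times T^j$ admits a complex structure for all sufficiently large $j\equiv\dim N\pmod2$.*

*Proof.* The manifold $N$ is a principal torus bundle over a torus. Add circle factors to the base until it has real dimension $2n\ge4$, and make it an abelian variety. Add the remaining circles to the fibre and apply Theorem A. ∎

Let $\mathfrak n$ be the eight-dimensional Lie algebra with basis $X_1,X_2,Y_1,Y_2,Y_3,Z_1,Z_2,Z_3$ and nonzero brackets
$$[X_1,Y_1]=Z_1,\qquad[X_2,Y_2]=Z_2,\qquad[X_1,Y_3]=[X_2,Y_3]=Z_3.$$
Its structure constants are rational, so it is the Lie algebra of a compact nilmanifold $N^8$.

**Corollary 5.4.** *The 12-dimensional nilmanifold $N^8\times T^4$ admits a complex structure. It is not homotopy equivalent to any nilmanifold with an invariant complex structure.*

I know of no earlier nilmanifold with these two properties. The eight-dimensional two-step nilpotent algebras without complex structures were classified by Barberis, Moroianu and Tolcachier [BMT]. What is new here is the existence assertion, and we prove the algebraic non-existence for completeness.

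*Proof.* The manifold $N^8$ is a principal $T^3$-bundle over $T^5$. Hence $N^8\times T^4$ is a principal $T^6$-bundle over $T^6$. Make the base an abelian threefold and apply Theorem A.

By Malcev's theorem, the fundamental group of a compact nilmanifold determines its Lie algebra. It remains to show that $\mathfrak g=\mathfrak n\oplus\mathbb R^4$ has no complex structure. Suppose that $\mathfrak g_{\mathbb C}=\mathfrak l\oplus\bar{\mathfrak l}$ for a complex subalgebra $\mathfrak l$.

Let $\mathfrak p$ be the image of $\mathfrak l$ in $\mathfrak g_{\mathbb C}/\text{centre}=\mathbb C^5$. Since $\mathfrak p+\bar{\mathfrak p}=\mathbb C^5$, we have $\dim\mathfrak p\ge3$, and no nonzero real linear form vanishes on $\mathfrak p$.

Let $a_1,a_2,b_1,b_2,b_3$ be the restrictions to $\mathfrak p$ of the forms dual to $X_1,X_2,Y_1,Y_2,Y_3$. They span $\mathfrak p^*$. Put $a_3=a_1+a_2$ and $\omega_j=a_j\wedge b_j$. Each $a_j$ is nonzero, and the bracket on $\mathfrak l$ is $\sum_j\omega_jZ_j$.

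The subspace $[\mathfrak l,\mathfrak l]\subset\langle Z_1,Z_2,Z_3\rangle$ contains no nonzero real vector. So it has dimension at most one and is not a coordinate axis. Consequently the $\omega_j$ span a space of dimension at most one, and the number of nonzero $\omega_j$ is not exactly one. There are two cases.

- *$a_1$ and $a_2$ are dependent.* All $a_j$ are then nonzero multiples of $a_1$. So the $b_j$ span at most one dimension modulo $a_1$, and $\dim\mathfrak p^*\le2$.
- *$a_1$ and $a_2$ are independent.* The $a_j$ are then pairwise independent. If $\omega_j=0$, then $b_j\in\mathbb Ca_j$. If $\omega_j\ne0$, it is proportional to a nonzero $\omega_k$ with $k\ne j$. The plane $\langle a_j,b_j\rangle$ then contains $a_k$, so it equals $\langle a_1,a_2\rangle$. Thus every $b_j$ lies in $\langle a_1,a_2\rangle$, and $\dim\mathfrak p^*=2$.

Both cases contradict $\dim\mathfrak p\ge3$. ∎
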